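\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{ex}[thm]{Example}
 \newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\Ab}{Ab}

\allowdisplaybreaks

\begin{document}

\title{On the factors of convolutions of Poisson distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

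\begin{abstract}
A probability distribution belongs to Linnik's class $I_0$ if all its factors are infinitely divisible. We determine which finite convolutions of Poisson distributions on $\R^N$ belong to $I_0$. L\'evy did this in 1937 for commensurable jumps of equal sign; the general criterion is new also on the line. It involves only the additive relations between the jumps, does not depend on the intensities, and can be checked in finitely many steps. It remains valid for countable convolutions whose jumps span a finite-dimensional space over $\Q$ and whose intensities have Gaussian decay in that space. The proof rests on an exact description of the points at which a quasi-L\'evy measure with such a positive part can be negative. As a consequence, we characterise the sets that occur as the set of atoms of the L\'evy measure of an arbitrary distribution in $I_0$.
\end{abstract}

\maketitle

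\section{Introduction}

By a theorem of Raikov \cite{Ra}, the factors of a Poisson distribution are again Poisson, up to translation. A convolution of three Poisson distributions, however, can have a factor that is not infinitely divisible, as L\'evy \cite{Le} showed. The aim of this paper is to decide exactly when a convolution of Poisson distributions has such a factor.

Recall that $\mu_1$ is a \emph{factor} of a distribution $\mu$ on $\R^N$ if $\mu=\mu_1*\mu_2$ for some distribution $\mu_2$. The \emph{class $I_0$} consists of the distributions all of whose factors are infinitely divisible. By Khintchine's theorem, these are the distributions without indecomposable factors. The description of $I_0$, asked for by Raikov, is the fundamental problem of the arithmetic of distributions, see \cite{Cu69,Cu75,Li,LO}. For a finite signed measure $\sigma$ we write
$$\exp(\sigma)=\sum_{k=0}^\infty \frac{\sigma^{*k}}{k!}\qquad\text{and}\qquad \CP(\sigma)=\re^{-\sigma(\R^N)}\exp(\sigma).$$
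If $\nu=\sum_{s\in S}\nu_s\delta_s$ with a countable set $S\subset\R^N\setminus\{0\}$ and summable $\nu_s>0$, then $\CP(\nu)$ is the convolution of the Poisson distributions with jumps $s$ and intensities $\nu_s$. We call $S$ the \emph{spectrum} of $\nu$.

If $\sigma(\{0\})=0$ and $\exp(\sigma)$ is a positive measure, then $\CP(\sigma)$ is a \emph{quasi-infinitely divisible} distribution with \emph{quasi-L\'evy measure} $\sigma$, in the sense of Lindner, Pan and Sato \cite{LPS}; see \cite{BKL} for $N>1$. The quasi-L\'evy measure is unique, so this distribution is infinitely divisible if and only if $\sigma\geq0$. By \cite[Section 8]{LPS} for distributions on $\Z$, and by Alexeev and Khartov \cite{AK} in general, every factor of a discrete infinitely divisible distribution is a translate of some $\CP(\sigma)$. We thus have to find out where a quasi-L\'evy measure can be negative. This is part of Cuppens' question, taken up again and left open in \cite[Sections 1 and 3]{LPS}, which signed measures are quasi-L\'evy measures.

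Let us recall what is known. Linnik \cite{Li} proved that an infinitely divisible distribution on $\R$ with \emph{positive} Gaussian variance and finitely supported L\'evy measure is in $I_0$ if and only if, of any two jumps of equal sign, one is an integer multiple of the other. Without a Gaussian part, L\'evy \cite{Le} gave a criterion for finite spectra consisting of positive rationals. Fryntov \cite{Fr} extended it to finite measures $\nu$ on the positive rationals with $\nu((y,\infty))=O(\re^{-cy^2})$ for some $c>0$. For other spectra there are sufficient conditions, for example that $S$ is linearly independent over $\Q$, or that $S\subset[b,2b]$ with $b>0$; see \cite{Ra,Cu69,Os,LO}. To our knowledge, no necessary and sufficient condition has been found for general finite spectra, where the jumps may be incommensurable, of both signs, or vectors.

Our condition is stated in terms of orders. By an \emph{order} on a subgroup of $\R^N$ we always mean a translation invariant total order; no continuity is required. For $A\subset\R^N$, let $\langle A\rangle$ be the group generated by $A$. Let $[A]$ be the set of finite sums of elements of $A$, repetitions and the empty sum $0$ being allowed.

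\begin{defn}\label{def-abs}
Let $S\subset\R^N\setminus\{0\}$ be countable. A point $x\neq0$ is \emph{absorbed by $S$} if every order $\prec$ on $\langle S\cup\{x\}\rangle$ has the following two properties:
\begin{enumerate}
\item[(A1)] If $x\succ0$, then $x\in\langle s\in S: s\succeq x\rangle$.
\item[(A2)] If $x\prec0$, then there is $y\in[s\in S: s\prec0]$ with $y\succeq x$ and $x-y\in\langle s\in S: s\succ0\rangle$.
\end{enumerate}
The set of points absorbed by $S$ is denoted by $\Ab(S)$. We call $S$ \emph{rigid} if no point $x\neq 0$ is absorbed by $S\setminus\{x\}$.
\end{defn}

\begin{defn}\label{def-tame}
A finite discrete measure $\nu$ on $\R^N\setminus\{0\}$ with spectrum $S$ is \emph{tame} if there are a $\Q$-linear bijection $\kappa$ from the rational span of $S$ onto some $\Q^d$ and a constant $c>0$ such that
\begin{equation}\label{eq-tame}
\sum_{s\in S}\nu_s\,\re^{c|\kappa(s)|^2}<\infty.
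\end{equation}
\end{defn}

Every measure with finite spectrum is tame, and so are the measures considered by Fryntov. Our main result, Theorem \ref{thm-main}, states that for every tame $\nu$ with spectrum $S$,
$$\CP(\nu)\in I_0\quad\Longleftrightarrow\quad S\text{ is rigid}.$$
Together with Linnik's theorem, this completes the description of the distributions in $I_0$ on the line whose L\'evy measure has finite support. We also show that the quasi-L\'evy measures of the factors of $\CP(\nu)$ fill out exactly the set $\Ab(S)$, and that, in the absence of a Gaussian part, a quasi-L\'evy measure with positive part $\nu$ can be negative exactly on the subsets of $\Ab(S)\setminus S$ (Theorem \ref{thm-factors}). Finally, with no assumption on rank or decay, a countable set is the set of atoms of the L\'evy measure of some distribution in $I_0$ if and only if it is rigid (Theorem \ref{thm-spectra}).

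Section \ref{S2} contains elementary properties of absorbed points, and Section \ref{S3} gives examples. In Section \ref{S4} we prove that the quasi-L\'evy measure of a factor is concentrated on $\Ab(S)$. For (A1) we use the ridge inequality and a Phragm\'en--Lindel\"of argument, which is the method of Linnik and Ostrovski\u{\i} \cite{LO}. Condition (A2) cannot be seen in this way (Example \ref{ex-rational}) and is obtained from positivity on a quotient group. In Section \ref{S5} we show that every absorbed point can carry negative mass. The proof is a saddle point argument, as in the one-variable work of Hayman \cite{Ha} on exponentials and of Michelen and Sahasrabudhe \cite{MS} on powers of polynomials. Here it has to cover all directions and all relative sizes of the tilted intensities at once. The main theorems are deduced in Section \ref{S6}.

To fix notation, $u\cdot g$ and $|g|$ are the Euclidean inner product and norm, and $\N_0=\{0,1,2,\ldots\}$. Countable sets may be finite. For a discrete signed or complex measure $\alpha$ we write $\alpha_g$ or $\alpha(g)$ for $\alpha(\{g\})$, $|\alpha|$ for the total variation and $\|\alpha\|$ for the total mass of $|\alpha|$. For $\alpha$ on $\Q^d$ and $u\in\R^d$ we put
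$$\alpha^u=\sum_g\alpha_g\re^{u\cdot g}\delta_g\qquad\text{and}\qquad \bL_\alpha(u)=\sum_g\alpha_g\re^{u\cdot g}.$$
We say that $\alpha$ \emph{has all exponential moments} if $\bL_{|\alpha|}$ is finite everywhere. In that case $\exp(\alpha)^u=\exp(\alpha^u)$. We shall use \emph{Dickson's lemma}: every subset of $\N_0^k$ has only finitely many minimal elements for the componentwise partial order. The letter $C$ denotes constants that may change from line to line.

\section{Absorbed points and first remarks}\label{S2}

An order on a subgroup of $\R^N$ extends to its rational span, and from there, lexicographically, to any larger rational subspace. In Definition \ref{def-abs} we may therefore use the orders on any group containing $S\cup\{x\}$. Clearly $S\subset\Ab(S)\subset\langle S\rangle$, the set $\Ab(S)$ increases with $S$, and absorption is preserved by group isomorphisms. Subsets of rigid sets are rigid.

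Given $u_1,\ldots,u_r\in\R^d$, the \emph{order determined by $u_1,\ldots,u_r$} on $\Q^d$ is defined by declaring $g\succ0$ if the first non-zero entry of
$$(u_1\cdot g,\ldots,u_r\cdot g,g_1,\ldots,g_d)$$
is positive. Every order on $\Q^d$ is of this form, see Robbiano \cite{Ro}.

Consider a relation $x=\sum_{s\in S}k_ss$ with integers $k_s$, only finitely many of which are non-zero. We call it a \emph{certificate} for the order $\prec$ if one of the following holds:
\begin{enumerate}
\item[(C1)] $x\succ0$, and $s\succeq x$ whenever $k_s\neq0$;
\item[(C2)] $x\prec0$, $k_s\geq0$ for all $s\prec0$, and $\sum_{s\prec0}k_ss\succeq x$.
\end{enumerate}
Thus $x\in\Ab(S)$ means that every order has a certificate. Observe that in both cases
\begin{equation}\label{eq-cert}
k_s\neq0\ \Longrightarrow\ s\succeq x,\qquad\text{and}\qquad k_s<0\ \Longrightarrow\ s\succ0.
\end{equation}

\begin{lem}\label{lem-finite}
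(a) If $x\in\Ab(S)$, then some finite list of relations contains a certificate for every order. In particular, $x$ is absorbed by a finite subset of $S$, and a set is rigid if and only if its finite subsets are rigid.\\
(b) If $S\subset\Z^d$ is finite, then $\Ab(S)$ consists of lattice points in the convex hull of $S\cup\{0\}$.
\end{lem}

\begin{proof}
(a) The orders on $G=\langle S\rangle$ form a closed, hence compact, subset of $\{0,1\}^{G\times G}$ (cf.\ Sikora \cite{Si}). Whether a given relation is a certificate depends on finitely many comparisons, so that each relation is a certificate for an open set of orders. Take a finite subcover.

(b) If $x$ is outside the convex hull, there is $u$ with $u\cdot x>0$ and $u\cdot x>u\cdot s$ for all $s\in S$. Then (A1) fails for the order determined by $u$.
\end{proof}

\begin{rem}\label{rem-decide}
Let $S$ be finite and identify $\langle S\rangle$ with $\Z^d$. Then $\Ab(S)$ can be computed, and rigidity can be decided, in finitely many steps. By Lemma \ref{lem-finite}~(b) only finitely many $x$ have to be tested. For each $L\subset S$, the set of $k\in\N_0^{S\setminus L}$ with $x-\sum k_ss\in\langle L\rangle$ has finitely many minimal elements, which can be found by integer programming. If $L=\{s\in S:s\succ0\}$, it suffices to try the corresponding sums $y=\sum k_ss$ in (A2), since omitting negative terms increases $y$. Hence (A1) and (A2) depend only on the signs of the finitely many vectors $x$, $s$, $s-x$ and $y-x$. On a finite set, a lexicographic order has the same signs as a single linear form $u_1+\delta u_2+\delta^2u_3+\cdots$ with small $\delta>0$. It is therefore enough to inspect one linear form from each chamber of a finite arrangement of hyperplanes.
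\end{rem}

\section{Examples}\label{S3}

By Theorem \ref{thm-main} below, each statement on the rigidity of a finite set in this section decides membership in $I_0$, for all choices of the intensities.

\begin{ex}\label{ex-rational}
Let $S\subset\Q\setminus\{0\}$. There are only two orders on $\Q$. Hence $x>0$ is absorbed by $S$ if and only if $x\in\langle S\cap[x,\infty)\rangle$ and
\begin{equation}\label{eq-rational}
x-y\in\langle S\cap(-\infty,0)\rangle\quad\text{for some }y\in[S\cap(0,\infty)]\text{ with }y\leq x.
\end{equation}
The case $x<0$ is symmetric. For positive spectra, which is the setting of L\'evy and Fryntov, \eqref{eq-rational} just says that $x\in[S]$. For instance, $\{1,3,4\}$ absorbs $2$. For spectra of both signs we find that $\{-1,2,3\}$ absorbs $1$, whereas $\{-2,2,3\}$ is rigid.

The set $S=\{-5,2,4,5\}$ is rigid, too: only $x=1,2,3$ satisfy (A1) with respect to $S\setminus\{x\}$, and each of them violates \eqref{eq-rational}. Here $\CP(\nu)$ charges every integer. Moreover, $3$ lies in both $\langle4,5\rangle$ and $\langle-5,2\rangle$, so that $\sigma=\nu-\ep\delta_3$ satisfies the ridge inequality \eqref{eq-ridge} for small $\ep>0$, by the computation leading to \eqref{eq-dom}. Thus neither the support of $\CP(\nu)$ nor the ridge inequality excludes this $\sigma$.
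\end{ex}

\begin{ex}
The classical sufficient conditions imply rigidity. If $S$ is linearly independent over $\Q$, then a finite subset $F$ can be identified with the standard basis of $\Z^d$, and $\Ab(F)=F$ by Lemma \ref{lem-finite}~(b). If $S\subset[b,2b]$ with $b>0$ and $x$ is absorbed by $S\setminus\{x\}$, then (A1) gives $x>0$, and (A2) for the reverse of the usual order gives $x\geq2b$. This contradicts (A1) for the usual order.
\end{ex}

In the next example no two of the jumps that do the absorbing are commensurable.

\begin{ex}
Let $a,b\in\R$ be linearly independent over $\Q$ and let
$$S=\{a,\ b,\ 2a+b,\ a+2b\}.$$
Identify $a$ and $b$ with the standard basis of $\Z^2$. The convex hull of $S\cup\{0\}$ is a pentagon whose only lattice point besides the vertices is $x=a+b$. For the order determined by $(1,1)$, condition (A1) fails since $x\notin\langle2a+b,a+2b\rangle$. Hence $S$ is rigid.

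On the other hand, $S\cup\{2a+2b\}$ absorbs $x$. If $a,b\succ0$, then $x=(2a+b)+(a+2b)-(2a+2b)$ is a certificate. If $a,b\prec0$, then $x=a+b$ is one. If $a\succ0\succ b$, then $x=(2a+b)-a$ is one, whatever the signs of $x$ and $2a+b$ are. The remaining case is symmetric.
\end{ex}

\section{Support properties of the quasi-L\'evy measure of a factor}\label{S4}

Throughout this section, $\nu$ is a finite measure and $\sigma$ a finite signed measure on $\Q^d\setminus\{0\}$ such that
\begin{equation}\label{eq-pos}
\exp(\sigma)\geq0\qquad\text{and}\qquad\exp(\nu-\sigma)\geq0.
\end{equation}
Let $\Gamma$ be the compact group of characters of the discrete group $\Q^d$. If $\alpha$ has all exponential moments, put
$$\bL_\alpha(w,\chi)=\sum_g\alpha_g\chi(g)\re^{w\cdot g},\qquad w\in\bC^d,\ \chi\in\Gamma.$$
An imaginary part of $w$ can always be moved into $\chi$.

Suppose that $\nu$ and $\sigma$ have all exponential moments. Positivity of $\exp(\sigma^u)$ gives $|\exp\bL_\sigma(u,\chi)|\leq\exp\bL_\sigma(u)$, and the same holds for $\nu-\sigma$. This is the \emph{ridge inequality}
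\begin{equation}\label{eq-ridge}
0\leq\sum_g\sigma_g(1-\Re\chi(g))\,\re^{u\cdot g}\leq\sum_g\nu_g(1-\Re\chi(g))\,\re^{u\cdot g},\qquad u\in\R^d,\ \chi\in\Gamma.
\end{equation}

Let $\cE$ be the vector space of complex measures $\alpha$ on $\Q^d$ that have all exponential moments and satisfy, for some $C$,
$$|\bL_\alpha(u,\chi)|\leq C\re^{C|u|^2},\qquad u\in\R^d,\ \chi\in\Gamma.$$
It is closed under multiplication by characters. It is also closed under restriction to a coset $x+H$ of any subgroup $H$, because the indicator function of $x+H$ is the average of $g\mapsto\chi(g-x)$ over the characters that are trivial on $H$.

\begin{lem}\label{lem-growth}
If $\sum_s\nu_s\re^{c|s|^2}<\infty$ for some $c>0$, then $\sigma\in\cE$.
\end{lem}

\begin{proof}
The distributions $\mu_1=\CP(\sigma)$ and $\mu_2=\CP(\nu-\sigma)$ have all exponential moments, since $\bL_{\mu_1}\bL_{\mu_2}=\bL_{\CP(\nu)}<\infty$. Hence so has the signed measure $\CP(-\sigma)=\mu_2*\CP(-\nu)$, and so has, for each $j\leq d$,
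$$\tau=\big(g_j\,\mu_1(\di g)\big)*\CP(-\sigma).$$
The Fourier transform $\widehat\sigma$ is, up to a constant, a continuous logarithm of the smooth function $\widehat\mu_1$. Therefore $\partial_j\widehat\sigma=\partial_j\widehat\mu_1/\widehat\mu_1=\ri\widehat\tau$. Integrating over a segment of length $h$ in the $j$th direction and comparing coefficients, we get
$$\sigma_g(\re^{\ri hg_j}-1)=\ri\tau_g\int_0^h\re^{\ri tg_j}\,\di t,\qquad h>0,$$
so that $g_j\sigma_g=\tau_g$. Since $\sigma$ is finite, it follows that $\sigma$ has all exponential moments.

Averaging \eqref{eq-ridge} over $\chi$ gives $\bL_\sigma(u)\leq\bL_\nu(u)$. Using $u\cdot s\leq c|s|^2+|u|^2/(4c)$ we obtain
$$\Re\,\bL_\sigma(u,\chi)\leq\bL_\sigma(u)\leq\bL_\nu(u)\leq C\re^{C|u|^2}.$$
The Borel--Carath\'eodory inequality for $f(\zeta)=\bL_\sigma(\zeta u,\chi)$ states that $|f(1)|\leq2\max_{|\zeta|\leq2}\Re f(\zeta)+3|f(0)|$. As $|f(0)|\leq\|\sigma\|$, the claim follows.
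\end{proof}

The next lemma is a version of a result of Ostrovski\u{\i} (cf.\ \cite{LO}). We include the short proof.

\begin{lem}\label{lem-PL}
Let $F$ be an entire function that is bounded on $[0,\infty)$ and satisfies $|F(t)|\leq K\re^{K(\Re t)^2}$ for $\Re t\geq0$, with some $K>0$. Then $F$ is bounded on $\{\Re t\geq0\}$.
\end{lem}

\begin{proof}
Let $M\geq K$ be a bound for $|F|$ on $[0,\infty)$, let $\ep>0$ and write $t=\xi+\ri\eta$. The function $F(t)\re^{\ri\ep t^2}$ has modulus $|F(t)|\re^{-2\ep\xi\eta}$. It is bounded by $M$ on the boundary of the first quadrant and on the ray $2\ep\eta=K\xi$. This ray divides the quadrant into two sectors of opening less than $\pi/2$, in which the function has order at most $2$. By the Phragm\'en--Lindel\"of theorem it is bounded by $M$ in both. Now let $\ep\downarrow0$. The fourth quadrant is treated in the same way.
\end{proof}

We use this to compare two measures along an arbitrary order, one level of the order at a time.

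\begin{lem}\label{lem-compare}
Let $\prec$ be an order on $\Q^d$, $x\in\Q^d$ and $\alpha\in\cE$. Let $\beta$ be a positive, possibly infinite, measure on $\{g:g\prec x\}$, and let $\rho$ be a positive measure on $\{g:g\prec0\}$ having all exponential moments. Suppose that
\begin{equation}\label{eq-compare}
|\bL_\alpha(u)|\leq\bL_\beta(u)<\infty\qquad\text{for all $u\in\R^d$ with }\bL_\rho(u)<1.
\end{equation}
Then $\alpha(\{x\})=0$.
\end{lem}

\begin{proof}
Let the order be determined by $u_1,\ldots,u_r$. Appending the unit vectors to this list, we may assume that the groups
$$G_j=\{g\in\Q^d:u_1\cdot g=\cdots=u_j\cdot g=0\}$$
decrease from $G_0=\Q^d$ to $G_r=\{0\}$. Let $\alpha^{(j)}$ and $\beta^{(j)}$ be the restrictions of $\alpha$ and $\beta$ to $x+G_j$, and $\rho^{(j)}$ the restriction of $\rho$ to $G_j$. We show by induction that \eqref{eq-compare} holds for $(\alpha^{(j)},\beta^{(j)},\rho^{(j)})$. Since $\beta^{(r)}=\rho^{(r)}=0$, the case $j=r$ is the assertion.

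Assume the statement for $j-1$, and fix $w\in\R^d$ with $\bL_{\rho^{(j)}}(w)<1$. The measure $\rho^{(j-1)}$ is concentrated on $\{u_j\cdot g\leq0\}$. Hence $\bL_{\rho^{(j-1)}}(w+tu_j)$ decreases to $\bL_{\rho^{(j)}}(w)$ as $t\to\infty$, and it is less than $1$ for $t\geq t_0$, say. Put
$$F(t)=\re^{-tu_j\cdot x}\,\bL_{\alpha^{(j-1)}}(w+tu_j),\qquad B(t)=\re^{-tu_j\cdot x}\,\bL_{\beta^{(j-1)}}(w+tu_j).$$
Then $|F(t)|\leq B(t)<\infty$ for $t\geq t_0$. As $\beta^{(j-1)}$ is concentrated on $\{u_j\cdot(g-x)\leq0\}$, the function $B$ decreases to $\bL_{\beta^{(j)}}(w)$, which is therefore finite. Since $\alpha^{(j-1)}\in\cE$, Lemma \ref{lem-PL} shows that $F$ is bounded in the right half-plane.

Collecting the terms with the same value $\lambda=u_j\cdot(g-x)$, we write $F$ as an everywhere absolutely convergent series $\sum_\lambda a_\lambda\re^{\lambda t}$, with $a_0=\bL_{\alpha^{(j)}}(w)$. The number $a_\lambda\re^{\lambda\xi}$ is the mean value over $\eta\in\R$ of $F(\xi+\ri\eta)\re^{-\ri\lambda\eta}$, so it stays bounded as $\xi\to\infty$. Hence $a_\lambda=0$ for $\lambda>0$, and $F(t)\to a_0$ as $t\to\infty$. We conclude that $|\bL_{\alpha^{(j)}}(w)|\leq\bL_{\beta^{(j)}}(w)$.
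\end{proof}

We can now locate the atoms of $\sigma$.

\begin{prop}\label{prop-support}
Assume \eqref{eq-pos}, that $\sigma\in\cE$, and that $\nu$ has all exponential moments. Then $\sigma$ is concentrated on $\Ab(S)$, where $S$ is the spectrum of $\nu$.
\end{prop}

\begin{proof}
Fix an order $\prec$ on $\Q^d$. We show that $\sigma_x=0$ whenever $x$ violates (A1) or (A2) for this order.

Suppose first that $x\succ0$ and $x\notin\langle s\in S:s\succeq x\rangle$. Choose $\chi\in\Gamma$ which is trivial on this group and satisfies $\chi(x)\neq1$. By \eqref{eq-ridge}, Lemma \ref{lem-compare} applies to $\alpha=(1-\Re\chi)\sigma$, $\beta=(1-\Re\chi)\nu$ and $\rho=0$. Hence $\sigma_x=0$.

Now suppose that $x\prec0$ violates (A2), and put $H=\langle s\in S:s\succ0\rangle$. Then $x\notin H$, for otherwise $y=0$ would do. Let $\nu'$ and $\sigma'$ be the restrictions of $\nu$ and $\sigma$ to $\Q^d\setminus H$. By the first part of the proof,
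$$\rho=8(\nu'+|\sigma'|)$$
is concentrated on $\{g\prec0\}$. Let $\alpha$ be the restriction of $\sigma$ to $x+H$, and let $\beta$ be the restriction to $x+H$ of
$$\sum_{k=1}^\infty2^k\big(\exp(\nu')-\delta_0\big)^{*k}.$$
Every atom $y$ of $\beta$ lies in $[s\in S:s\prec0]$ and in $x+H$. Since (A2) fails, it satisfies $y\prec x$. By Lemma \ref{lem-compare} it remains to verify \eqref{eq-compare}.

Let $\bL_\rho(u)<1$, and denote by $a$ and $b$ the images of $(\sigma')^u$ and $(\nu')^u$ in the quotient group $\Q^d/H$. Then $\|a\|+\|b\|<1/8$. The images of $\sigma^u$ and $\nu^u$ differ from $a$ and $b$ by real multiples of $\delta_0$. Hence, by \eqref{eq-pos},
$$q=\exp(a)\qquad\text{and}\qquad q'=\exp(b-a)$$
are positive measures, and $q*q'=p:=\exp(b)$. Each of $q,q',p$ is within distance $\re^{1/8}-1<1/7$ of $\delta_0$ in norm. In particular, the masses at $0$ satisfy $q_0q_0'>1/2$. Write $q=q_0(\delta_0+f)$. Since $f(\{0\})=0$ and $q_0'\,q\leq p$, we have
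$$0\leq f\leq2(p-\delta_0),\qquad\|2(p-\delta_0)\|<2/7.$$
The measures $a-(\log q_0)\delta_0$ and $\sum_{k\geq1}(-1)^{k+1}k^{-1}f^{*k}$ have the same exponential and norms less than $1$. Their Fourier transforms therefore agree, and so the measures are equal. Evaluating them at the point $x+H\neq0$ of the quotient gives
$$|\bL_\alpha(u)|=|a(\{x+H\})|\leq\sum_{k=1}^\infty2^k(p-\delta_0)^{*k}(\{x+H\})=\bL_\beta(u)<\infty.\qedhere$$
\end{proof}

\section{Negative mass at absorbed points}\label{S5}

In this section we prove the converse of Proposition \ref{prop-support}. We need a local limit theorem in which the intensities may tend to infinity at unrelated rates.

\begin{lem}\label{lem-llt}
Let $L\subset D\subset\Z^r$ be finite sets with $\langle L\rangle=\Z^r$. Let $m_n$ be signed measures on $D$ with $m_n(s)\to+\infty$ for every $s\in L$, and put
$$R_n(\theta)=\sum_{s\in L}m_n(s)(1-\cos\theta\cdot s),\qquad b_n=\sum_{g\in D}m_n(g)\,g.$$
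Suppose that for each $g\in D\setminus L$, either $(m_n(g))_n$ is bounded, or
\begin{equation}\label{eq-small}
\sup_{\theta\in\R^r}\frac{|m_n(g)|\,(1-\cos\theta\cdot g)}{1+R_n(\theta)}\to0,\qquad n\to\infty.
\end{equation}
Then there are $c_n>0$ such that the signed measures $p_n=\CP(m_n)$ satisfy $\sup_h|p_n(h)|=O(c_n)$, and $p_n(h_n)/c_n\to1$ whenever $h_n\in\Z^r$ and $h_n-b_n$ is bounded.
\end{lem}

\begin{proof}
For $r=0$ take $c_n=1$. Let $r\geq1$ and let $n$ be large. The smallest eigenvalue of $A_n=\sum_{s\in L}m_n(s)ss^{T}$ tends to infinity. Put $c_n=(2\pi)^{-r/2}(\det A_n)^{-1/2}$ and
$$\psi_n(\theta)=\sum_{g\in D}m_n(g)\big(\re^{\ri\theta\cdot g}-1-\ri\theta\cdot g\big).$$
The assumptions give $\Re\psi_n\leq C-R_n/2$, and
\begin{equation}\label{eq-inversion}
p_n(h)=(2\pi)^{-r}\int_{[-\pi,\pi]^r}\re^{\psi_n(\theta)}\,\re^{\ri\theta\cdot(b_n-h)}\,\di\theta.
\end{equation}
For $j\in\Z^L$, let $P_j$ be the set of $\theta$ in the cube such that $\theta\cdot s-2\pi j_s\in(-\pi,\pi]$ for all $s\in L$. Only finitely many $P_j$ are non-empty. On $P_j$ we have
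$$|\re^{\psi_n(\theta)}|\leq C\re^{-Q_{n,j}(\theta)/\pi^2},\qquad\text{where}\quad Q_{n,j}(\theta)=\sum_{s\in L}m_n(s)(\theta\cdot s-2\pi j_s)^2.$$

Let $j\neq0$. If $\theta\cdot s=2\pi j_s$ for all $s\in L$, then $\theta\in2\pi\Z^r\setminus\{0\}$, since $L$ generates $\Z^r$. No such $\theta$ lies in the cube, so the minimum of $Q_{n,j}$ over the cube tends to infinity. Moreover, $Q_{n,j}$ is a non-negative quadratic polynomial with leading part $\theta\cdot A_n\theta$, whence $\int_{\R^r}\re^{-Q_{n,j}/(2\pi^2)}\,\di\theta=O(c_n)$. Thus $P_j$ contributes $o(c_n)$ to \eqref{eq-inversion}, uniformly in $h$.

On $P_0$, which is a neighbourhood of $0$, substitute $\theta=A_n^{-1/2}\xi$. The integrand is bounded by $C\re^{-|\xi|^2/\pi^2}$, and this proves the uniform bound. For fixed $\xi$ we have $\theta\to0$ and $\sum_{s\in L}m_n(s)(\theta\cdot s)^2=|\xi|^2$. Hence the terms of $\psi_n(\theta)$ with $g\in L$ add up to $-|\xi|^2/2+o(1)$. Each remaining term is $O(|m_n(g)|(1-\cos\theta\cdot g))$. This tends to $0$ under either assumption, since $\theta\to0$ and $R_n(\theta)\leq|\xi|^2/2$. Also $\theta\cdot(b_n-h_n)\to0$, and dominated convergence finishes the proof.
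\end{proof}

\begin{thm}\label{thm-positive}
Let $\nu$ be a finite measure with finite spectrum $S\subset\R^N\setminus\{0\}$, and let $x\in\Ab(S)$. Then $\exp(\nu-\ep\delta_x)\geq0$ for all sufficiently small $\ep>0$.
\end{thm}

\begin{proof}
This is clear if $x\in S$, so let $x\notin S$. Identify $\langle S\rangle$ with $\Z^d$ and fix a finite list of certificates as in Lemma \ref{lem-finite}. Suppose that the assertion is false. Then there are $\ep_n\downarrow0$ and $y_n\in\Z^d$ such that $\nu_n=\nu-\ep_n\delta_x$ satisfies $\exp(\nu_n)(y_n)<0$. We shall pass to subsequences without changing the notation.

\smallskip
\emph{Step 1: Choice of a saddle point.} Given $u\in\R^d$, take from the list a certificate $x=\sum k_ss$ for the order determined by $u$. By \eqref{eq-cert}, $u\cdot s\geq u\cdot x$ whenever $k_s\neq0$. From $|1-\re^{\ri\theta\cdot x}|\leq\sum|k_s|\,|1-\re^{\ri\theta\cdot s}|$, the Cauchy--Schwarz inequality and the finiteness of the list we get
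\begin{equation}\label{eq-dom}
\re^{u\cdot x}(1-\cos\theta\cdot x)\leq C\sum_{s\in S}\nu_s\re^{u\cdot s}(1-\cos\theta\cdot s),\qquad u,\theta\in\R^d.
\end{equation}
Averaging over $\theta$ shows that $\re^{u\cdot g}\leq C\,\bL_\nu(u)$ for $g=x$, and the same is obvious for $g\in S$. Hence $\bL_{\nu_n}\geq\bL_\nu/2$ for large $n$. The point $y_n$ is a sum of elements of $S\cup\{x\}$, say $l_n$ of them, so that
$$f_n(u):=\bL_{\nu_n}(u)-u\cdot y_n\geq\tfrac12\bL_\nu(u)-l_n\log\big(C\,\bL_\nu(u)\big).$$
Thus $f_n$ is bounded from below, and $f_n(u)+(1+|u|^2)^{1/2}$ attains its minimum at some point $u_n$. There $|\nabla f_n(u_n)|\leq1$. With $m_n=\nu_n^{u_n}$ we therefore have
\begin{equation}\label{eq-saddle}
\Big|y_n-\sum_gm_n(g)\,g\Big|\leq1\qquad\text{and}\qquad\exp(m_n)(y_n)<0.
\end{equation}
We may assume that $u_n\cdot s$ converges in $[-\infty,\infty]$ for each $s\in S$. Let $L$ be the set of $s\in S$ with limit $+\infty$, let $B$ be the set of those with finite limit, and put $H=\langle L\rangle$. The masses $m_n(s)$ tend to infinity for $s\in L$ and are bounded for $s\in S\setminus L$.

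\smallskip
\emph{Step 2: If $x\notin H$, then there are $s_1,\ldots,s_l\in S\setminus H$ such that, along a subsequence,}
\begin{equation}\label{eq-replace}
x-(s_1+\cdots+s_l)\in H\qquad\text{\emph{and}}\qquad|m_n(x)|=o\big(m_n(s_1)\cdots m_n(s_l)\big).
\end{equation}
The orthogonal projections of $u_n$ onto the linear span of $B$ are bounded. Subtracting them, we obtain vectors $u_n'$ with $u_n-u_n'$ bounded. For large $n$, the number $u_n'\cdot s$ is positive for $s\in L$, zero for $s\in B$, and negative for all other $s\in S$.

Let $B_0=\{s\in B:-s\in[B]\}$. If $s\in B$ and $-s$ lies in the convex cone generated by $B$, then by rationality $-js\in[B]$ for some integer $j\geq1$, and $-s=-js+(j-1)s\in[B]$. Hence, for each $s\in B\setminus B_0$, some linear form is non-positive on $B$ and negative at $s$. Adding these forms gives $v\in\R^d$ with $v\cdot s<0$ for all $s\in B\setminus B_0$. Let $\prec_n$ be the order determined by $u_n',v$. Then
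\begin{equation}\label{eq-LB}
L\subset\{s\in S:s\succ_n0\}\subset L\cup B_0.
\end{equation}

We may assume that one relation $x=\sum k_ss$ is a certificate for all $\prec_n$. Put $z=\sum_{s\in S\setminus L}k_ss$, so that $x-z\in H$. By \eqref{eq-cert} and \eqref{eq-LB}, negative coefficients in this sum occur only for $s\in B_0$. Hence $z\in[S\setminus L]$. We claim that
\begin{equation}\label{eq-xz}
u_n'\cdot x\leq u_n'\cdot z.
\end{equation}
In case (C2), $z$ differs from $\sum_{s\prec_n0}k_ss\succeq_nx$ by an element of $\langle B\rangle$, on which $u_n'$ vanishes, and \eqref{eq-xz} follows. In case (C1), all $s$ with $k_s\neq0$ lie in $L\cup B_0$, so that $u_n'\cdot z=0$. As $x\notin H$, one of them lies in $B_0$, and $s\succeq_nx$ gives $u_n'\cdot x\leq0$. This proves \eqref{eq-xz}.

Write $z=s_1+\cdots+s_l$ with $s_i\in S\setminus L$. Since $u_n-u_n'$ is bounded, \eqref{eq-xz} gives
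$$|m_n(x)|=\ep_n\re^{u_n\cdot x}\leq C\ep_n\,m_n(s_1)\cdots m_n(s_l).$$
The factors $m_n(s_i)$ are bounded, so we may omit those $s_i$ that lie in $H$. This proves \eqref{eq-replace}.

\smallskip
\emph{Step 3: The jumps outside $H$.} Let $m_n'$ and $m_n''$ be the restrictions of $m_n$ to $H$ and to $E=(S\cup\{x\})\setminus H$, respectively. By Step 2, $|m_n(g)|\leq M$ for $g\in E$, with $M$ independent of $n$. Put $b_n=\sum_gm_n'(g)g$. By \eqref{eq-saddle}, $y_n-b_n$ is bounded. As $b_n$ lies in the real span of $H$, it is within bounded distance of $H$. So the $y_n$ lie in finitely many cosets of $H$, and we may assume that they all lie in one coset $Y$.

For $k\in\N_0^E$ put $\Sigma(k)=\sum_{g\in E}k_gg$ and
$$W_n(k)=\prod_{g\in E}\frac{|m_n(g)|^{k_g}}{k_g!},\qquad W(k)=\prod_{g\in E}\frac{M^{k_g}}{k_g!}.$$
Let $K=\{k\in\N_0^E:\Sigma(k)\in Y\}$ and $p_n=\CP(m_n')$. Expanding $\exp(m_n'')$, and reading $k_x=0$ if $x\notin E$, we have
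\begin{equation}\label{eq-expand}
\re^{-m_n'(H)}\exp(m_n)(y_n)=\sum_{k\in K}(-1)^{k_x}\,W_n(k)\,p_n\big(y_n-\Sigma(k)\big).
\end{equation}
By \eqref{eq-saddle}, $K$ is not empty, so $Z_n=\sum_{k\in K}W_n(k)>0$.

By Dickson's lemma, $K$ has finitely many minimal elements $k^1,\ldots,k^J$. Every $k\in K$ is of the form $k^i+k'$ with $k'\in\N_0^E$, and then
$$W_n(k)\leq W_n(k^i)\,W(k')\leq Z_nW(k').$$
Since $W$ is summable, it follows that the probability distributions $W_n/Z_n$ on $K$ are tight. If $k\in K$ and $k_x\geq1$, replace one summand $x$ of $\Sigma(k)$ by $s_1,\ldots,s_l$. By \eqref{eq-replace} this gives $\tilde k\in K$ with $W_n(k)=o(W_n(\tilde k))$. Hence
\begin{equation}\label{eq-negligible}
W_n(k)/Z_n\to0\qquad\text{for each $k\in K$ with }k_x\geq1.
\end{equation}

\smallskip
\emph{Step 4: The jumps inside $H$.} Identify $H$ with $\Z^r$. We check that Lemma \ref{lem-llt} applies to $m_n'$. The masses at the points of $S\setminus L$ are bounded. Suppose that $x\in H$. Every character of $H$ extends to $\Z^d$, so \eqref{eq-dom} with $u=u_n$ gives
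$$|m_n(x)|(1-\cos\theta\cdot x)\leq C\ep_n\big(1+R_n(\theta)\big),\qquad\theta\in\R^r,$$
which is \eqref{eq-small}.

Consequently the numbers $p_n(y_n-\Sigma(k))/c_n$ are bounded uniformly in $n$ and $k\in K$, and tend to $1$ for each fixed $k$. By tightness and \eqref{eq-negligible}, the right-hand side of \eqref{eq-expand} equals $(1+o(1))\,c_nZ_n$. It is thus positive for large $n$, contradicting \eqref{eq-saddle}.
\end{proof}

\section{Discrete distributions in the class $I_0$}\label{S6}

We use the following theorem of Alexeev and Khartov \cite[Thm.~3]{AK}, which extends \cite[Thm.~8.1]{LPS}. If a distribution on $\R^d$ is concentrated on $\Q^d$ and its characteristic function is bounded away from zero, then it equals $\delta_\gamma*\CP(\sigma)$ for some $\gamma\in\Q^d$ and some finite signed measure $\sigma$ on $\Q^d\setminus\{0\}$.

\begin{thm}\label{thm-factors}
Let $\nu$ be a tame measure on $\R^N$ with spectrum $S$.\\
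(a) Every factor of $\CP(\nu)$ is a translate of $\CP(\sigma)$ for a finite signed measure $\sigma$ concentrated on $\Ab(S)$. Every $x$ with $\sigma_x<0$ is absorbed by $\{g:\sigma_g>0\}$.\\
(b) There are summable $\ep_x>0$, $x\in\Ab(S)$, such that $\CP(\frac12\nu+\eta)$ is a factor of $\CP(\nu)$ for every signed measure $\eta$ on $\Ab(S)$ with $|\eta_x|\leq\ep_x$ for all $x$.\\
(c) If a quasi-infinitely divisible distribution without Gaussian part has a quasi-L\'evy measure with positive part $\nu$, then the negative part is finite and concentrated on $\Ab(S)\setminus S$. Conversely, every subset of $\Ab(S)\setminus S$ is the spectrum of such a negative part.
\end{thm}

\begin{proof}
(a) Let $\mu_1*\mu_2=\CP(\nu)$ and let $V$ be the rational span of $S$. Since $\CP(\nu)(V)=1$, Fubini's theorem gives $\gamma$ with $\mu_1(V+\gamma)=1$, and then $\mu_2(V-\gamma)=1$. After a translation both factors are concentrated on $V$. By means of the group isomorphism $\kappa$ we may assume that $V=\Q^d\subset\R^d$. The characteristic functions of $\mu_1$ and $\mu_2$ have modulus at least $\re^{-2\|\nu\|}$, so that $\mu_j=\delta_{\gamma_j}*\CP(\sigma_j)$ by the theorem just quoted. Uniqueness of the quasi-L\'evy measure gives $\sigma_1+\sigma_2=\nu$. Hence $\sigma=\sigma_1$ satisfies \eqref{eq-pos}. By Lemma \ref{lem-growth} we have $\sigma\in\cE$, and Proposition \ref{prop-support} gives the first assertion. The second follows from the same proposition with $\nu$ replaced by the positive part $\sigma^+$, which has all exponential moments and satisfies $\exp(\sigma^+-\sigma)\geq0$.

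(b) Choose $c_x>0$, $x\in\Ab(S)$, with $\sum c_x\leq1/2$. Each $x\in\Ab(S)$ is absorbed by a finite set $F_x\subset S$, and Theorem \ref{thm-positive} gives $\ep_x\in(0,c_x)$ with $\exp(c_x\nu_{|F_x}-\ep_x\delta_x)\geq0$. The class of finite signed measures with positive exponential contains the positive measures and is closed under addition and under limits in norm. It therefore contains every finite signed measure that is at least $\frac12\nu-\sum_x\ep_x\delta_x$. In particular, $\CP(\frac12\nu+\eta)$ and $\CP(\frac12\nu-\eta)$ are distributions, and their convolution is $\CP(\nu)$.

(c) Convolving such a distribution with a suitable infinitely divisible distribution whose L\'evy measure is the negative part, we obtain $\CP(\nu)$. The first assertion now follows from (a) and uniqueness. For $T\subset\Ab(S)\setminus S$, the proof of (b) shows that $\nu-\sum_{x\in T}\ep_x\delta_x$ is a quasi-L\'evy measure.
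\end{proof}

For finite $S$, the theorem shows that the factors of $\CP(\nu)$, taken up to translation, are parametrised by a set with non-empty interior in the finite-dimensional space $\R^{\Ab(S)}$. We come now to the main result.

\begin{thm}\label{thm-main}
Let $\nu$ be a finite measure on $\R^N\setminus\{0\}$ with finite spectrum $S$, or more generally a tame measure with spectrum $S$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\CP(\nu)$ belongs to $I_0$.
\item[(ii)] $\CP(\nu)$ has no Poisson factor $\CP(\lambda\delta_x)$ with $x\neq0$ and $\lambda>\nu(\{x\})$.
\item[(iii)] $S$ is rigid.
\end{enumerate}
\end{thm}

\begin{proof}
The factor complementary to $\CP(\lambda\delta_x)$ is $\CP(\nu-\lambda\delta_x)$, which is not infinitely divisible if $\lambda>\nu(\{x\})$. Hence (i) implies (ii).

If $S$ is not rigid, then some $x$ is absorbed by a finite set $F\subset S\setminus\{x\}$. By Theorem \ref{thm-positive}, $\exp(\nu_{|F}-\ep\delta_x)\geq0$ for some $\ep>0$. With $\lambda=\nu(\{x\})+\ep$ we have $\nu-\lambda\delta_x\geq\nu_{|F}-\ep\delta_x$, so that $\CP(\nu-\lambda\delta_x)$ is a distribution. Hence (ii) implies (iii).

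Finally, let $S$ be rigid, so that $\Ab(S)=S$. By Theorem \ref{thm-factors}~(a), every factor is a translate of $\CP(\sigma)$ with $\sigma$ concentrated on $S$, and a point $x$ with $\sigma_x<0$ would be absorbed by $S\setminus\{x\}$. Thus $\sigma\geq0$, which gives (i).
\end{proof}

Since rigidity involves only the finite subsets of the spectrum, we obtain:

\begin{cor}
Let $\nu$ be tame with spectrum $S$. Then $\CP(\nu)\in I_0$ if and only if $\CP(\nu_{|F})\in I_0$ for every finite $F\subset S$. In that case $\CP(\nu')\in I_0$ for every tame $\nu'$ with the same spectrum, and in particular all convolution powers of $\CP(\nu)$ belong to $I_0$.
\end{cor}

Ostrovski\u{\i} \cite{Os} showed that every perfect subset of the line, with the origin removed, is the support of the L\'evy measure of a distribution in $I_0$. The set of atoms, in contrast, is restricted, and we can say exactly how. No assumption on its rank is needed.

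\begin{thm}\label{thm-spectra}
Let $S\subset\R^N\setminus\{0\}$ be countable. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is the set of atoms of the L\'evy measure of some distribution in $I_0$.
\item[(ii)] $S$ is rigid.
\item[(iii)] There are summable $\lambda_s>0$, $s\in S$, such that $\CP(\sum_{s\in S}\nu_s\delta_s)\in I_0$ whenever $0\leq\nu_s\leq\lambda_s$ for all $s\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
That (iii) implies (i) is clear. Factors of distributions in $I_0$ belong to $I_0$. If $\nu$ is a L\'evy measure as in (i), then $\CP(\nu_{|F})\in I_0$ for every finite $F\subset S$, and (ii) follows from Theorem \ref{thm-main} and Lemma \ref{lem-finite}.

Assume (ii). Let $X$ be the complete metric space of finite positive measures on $S$ with the total variation distance. For a distribution $\mu$, let $\Delta(\mu)$ be its Prokhorov distance from the closed set of infinitely divisible distributions. The function $\Delta$ is weakly continuous and invariant under translations. Put
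$$X_k=\{\lambda\in X:\CP(\lambda)\text{ has a factor $\mu$ with }\Delta(\mu)\geq1/k\},\qquad k\geq1.$$
These sets are closed. Indeed, let $\lambda^{(n)}\to\lambda$ in $X$ and $\CP(\lambda^{(n)})=\mu_n*\mu_n'$ with $\Delta(\mu_n)\geq1/k$. As the convolutions converge, the sequences $(\mu_n)$ and $(\mu_n')$ become tight after suitable opposite translations \cite[Thm.~III.2.2]{Pa}. A limit point of the first is a factor of $\CP(\lambda)$ at which $\Delta\geq1/k$.

By Theorem \ref{thm-main}, $X_k$ contains no measure with finite spectrum, and these measures are dense in $X$. So each $X_k$ is nowhere dense, as is each set $\{\lambda\in X:\lambda_s=0\}$. By Baire's theorem some $\lambda$ lies outside all these sets. Then $\lambda_s>0$ for all $s\in S$ and $\CP(\lambda)\in I_0$. The distributions in (iii) are factors of $\CP(\lambda)$, which completes the proof.
\end{proof}

A decay condition such as \eqref{eq-tame} cannot be omitted from Theorem \ref{thm-main}, even on the positive integers. This was discovered by Gol'dberg and Ostrovski\u{\i} (see \cite{LO}); here is a short verification.

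\begin{ex}
The set $\{2^k:k\in\N_0\}$ is rigid by Example \ref{ex-rational}. Let $0<r<1$ and $\nu=\sum_{k\geq0}r^{2^k}\delta_{2^k}$. The Taylor coefficients $a_k=(2-k)/(2\,k!)$ of $(1-w/2)\re^w$ are non-positive for $k\geq2$. The $n$th coefficient of
$$h(w)=\frac{(1-w/2)\,\re^w}{1-w^2/2}$$
is $2^{-n/2}\sum a_k2^{k/2}$, summed over $k\leq n$ with $k\equiv n\pmod 2$. For even and odd $n$ these sums decrease to the positive numbers $\cosh\sqrt2-2^{-1/2}\sinh\sqrt2$ and $\sinh\sqrt2-2^{-1/2}\cosh\sqrt2$, respectively. Hence
$$\prod_{k\geq0}h\big(w^{2^k}\big)=(1-w/2)\exp\Big(\sum_{k\geq0}w^{2^k}\Big),\qquad|w|<1,$$
has non-negative coefficients. Putting $w=r\re^{\ri z}$, we see that $\nu-\sum_{j\geq1}j^{-1}(r/2)^j\delta_j$ is the quasi-L\'evy measure of a factor of $\CP(\nu)$. It is negative at $3$, so that $\CP(\nu)\notin I_0$.
\end{ex}

Outside the tame class, membership in $I_0$ can thus depend on the intensities. We do not obtain a criterion there, nor for L\'evy measures with a continuous part.

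\end{document}
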